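\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{obs}[subsection]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\US}{\mathbf{S}}
\newcommand{\G}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\cx}{\textsc{cx}}

\begin{document}

\title[A short proof of the figure-8 theorem]
{Tilting central cross-cuts: a short proof of the figure-8 theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of B.~Solomon: \textit{A complete
connected $C^2$ surface immersed in $\R^3$ is a cylinder if its clean
cross-cuts are all centrally symmetric and one of them is a figure-8.}
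We differentiate the center of a cross-cut with respect to the cutting plane,
and find that either the cross-cut is an ellipse, or the surface is tangent to
one fixed direction all along it. Combined with Solomon's earlier theorem on
ovals, the argument also shows that without the figure-8 hypothesis, the
surface is a central cylinder or a quadric.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subset of $\R^3$ is \textit{central} if some point reflection
$p\mapsto 2c-p$ preserves it. We call $c$ its \textit{center}.

\textit{Which surfaces have only central loops as their compact transverse
plane sections?}

Quadrics do, and so do cylinders over central loops. Under convexity
assumptions there are no others. For convex surfaces this goes back to Brunn,
Blaschke \cite{wb} and Olovjanischnikoff \cite{olov}. Solomon treated surfaces
of revolution in \cite{sor}, and complete surfaces with central oval sections
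in \cite{cpo}. Gur \cite{gur} extended the latter result to higher dimensions.

\textit{What if the sections are not convex?}

Solomon showed in \cite{fig8} that a single figure-8 section forces the surface
to be a cylinder (Theorem \ref{thm:main} below). His proof, the only earlier
one we know, depends on locating the center of the figure-8. He first develops
a theory of reparametrizations and symmetries of plane loops, which puts the
center at a double-point. He then traps the centers of tilted sections on a
double curve of the surface, proves that this curve is straight, and deduces
that the surface is a cylinder around it.

Our proof omits these steps, because it never needs to know where the center
is. The center moves differentiably with the cutting plane, and its three
partial derivatives are vectors $v,a,b$ such that
\[
   a+xv\quad\text{and}\quad b+yv
\]
are tangent to the surface at each point $(x,y,0)$ of the section. If $a$ and
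$b$ are independent, the section is an ellipse. If not, both vanish, and $v$ is
tangent to the surface along the whole section. All we use about a figure-8 is
that no nearby loop is an ellipse.

Section \ref{sec:TS} proves this alternative (Proposition \ref{prop:alt}).
Section \ref{sec:MR} deduces the theorem by showing that $v$ stays tangent near
the section, and then flowing along $v$. The proof quotes only basic facts from
calculus and ordinary differential equations. As a by-product, Corollary
\ref{cor:conj} settles the case of surfaces in $\R^3$ of a conjecture made in
\cite[\S3]{fig8}. That corollary, unlike the theorem, relies on \cite{cpo}.

Several ingredients have precedents. From \cite{fig8} we take the use of the
centroid, and the idea of producing tangent vectors by reflecting a fixed point
through a moving center. There the center moves along one curve, while here it
may move arbitrarily. Differentiating with respect to the tilt of the plane is
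the method of \cite{cpo}, where it is applied to support functions, and both
papers end with a continuation argument, as we do. Tangency relations of the
same shape as ours occur in the work of Ivanov, Mamaev and Nordskova on
linearly equivalent sections of convex bodies; see \cite{imn1} and
\cite[\S7]{imn2}.

\section{Tilting and symmetry}\label{sec:TS}

Throughout, $M$ is a connected smooth surface without boundary and
$F\colon M\to\R^3$ is a $C^2$ immersion. For $m\in M$, we write $T_m$ for the
linear subspace $dF(T_mM)\subset\R^3$. The terms \textit{general position},
\textit{clean cross-cut} and \cx\ have the same meaning as in \cite{fig8}.

\begin{definition}[General position]
The immersion $F$ has \textit{general position} if, for each $q\in\R^3$, its
normals at the points of $F^{-1}(q)$ are linearly independent. A plane $P$ is
\textit{in general position} relative to $F$, or \textit{generic} for short,
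if moreover these normals and the normal of $P$ are independent whenever
$q\in P$.
\end{definition}

\begin{definition}[Cuts and \cx]
A \textit{cut} by a plane $P$ is a compact component $\G$ of $F^{-1}(P)$ along
which $F$ is transverse to $P$. Thus $\G$ is a circle, and $F|_\G$ is an
immersed loop in $P$ whose tangent at $m$ is the one direction in $T_m$
parallel to $P$. The cut is a \textit{figure-8} if this loop has rotation index
zero. It is a \textit{clean cross-cut} if $P$ is generic.

We say that $F$ has the \textit{central cross-cut property} (\cx) if clean
cross-cuts exist and all of them have central images.
\end{definition}

On a clean cross-cut, $F$ is injective off a finite set. Indeed, the pairs
$m\ne m'$ in $\G$ with $F(m)=F(m')$ are isolated because the loop crosses
itself transversally, and they cannot accumulate on the diagonal because $F$ is
locally injective.

Property \cx\ implies that $F$ has general position, but it speaks only of
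generic planes. We need to know that there are enough of these.

\begin{obs}\label{obs:dense}
If $F$ has general position, then generic planes are dense.
\end{obs}

\begin{proof}
By general position, the pairs of distinct points with a common image form a
$C^2$ curve in $M\times M$, which $F$ immerses in $\R^3$. The triples of
distinct points with a common image form a discrete, hence countable, set.
A non-generic plane is tangent to $F$, or contains a tangent line of the double
curve, or passes through a triple point. Such planes make up countably many
$C^1$ families with two parameters, and so have measure zero in the
three-dimensional manifold of planes.
\end{proof}

We now set up the cuts near a given cut $\G$. Choose Euclidean coordinates in
which its plane is $P=\{z=0\}$, and for $\lam=(\lam_0,\lam_1,\lam_2)$ put
\[
   P_\lam:=\{z=\lam_0+\lam_1x+\lam_2y\}.
\]
Take a smooth vector field near $\G$ along which $z\circ F$ has positive
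derivative. Short flow segments through $\G$ fill a compact neighborhood $U$ of
$\G$. For small $\lam$, the function $(z-\lam_0-\lam_1x-\lam_2y)\circ F$ has
positive derivative on each segment and changes sign there. By the Implicit
Function Theorem,
\[
   \G_\lam:=U\cap F^{-1}(P_\lam)
\]
is then a cut, with $\G_0=\G$, and it has a regular parametrization
$\sigma_\lam\colon\US^1\to\G_\lam$ that is $C^2$ in both variables. In
particular, if $\G$ is a figure-8, so is $\G_\lam$.

\begin{lem}\label{lem:center}
If $F$ has \cx, then for all small $\lam$ the set $F(\G_\lam)$ is central about
a point $c(\lam)\in P_\lam$ that is a $C^1$ function of $\lam$.
\end{lem}

\begin{proof}
Let $\gamma_\lam:=F\circ\sigma_\lam$, and define $c(\lam)$ as the centroid
\[
   c(\lam):=\frac{\int_{\US^1}\gamma_\lam\,|\gamma_\lam'|\,d\theta}
                 {\int_{\US^1}|\gamma_\lam'|\,d\theta}\,.
\]
It lies in $P_\lam$ and is $C^1$ in $\lam$. When $P_\lam$ is generic,
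$\gamma_\lam$ is injective off a finite set, so $c(\lam)$ is the centroid of
the \textit{set} $F(\G_\lam)$ with respect to length. The reflection provided
by \cx\ preserves that set, and therefore fixes $c(\lam)$. Hence
$2c(\lam)-F(\G_\lam)=F(\G_\lam)$ when $P_\lam$ is generic. By Observation
\ref{obs:dense} and continuity, the same holds for all small $\lam$.
\end{proof}

\begin{definition}[Axis]
An \textit{axis} for a cut $\G$ is a non-zero vector that belongs to $T_m$ for
every $m\in\G$.
\end{definition}

\begin{prop}\label{prop:alt}
Suppose $F$ has \cx\ and $\G$ is a clean cross-cut. Then $F(\G)$ is an ellipse,
or $\G$ has an axis.
\end{prop}

\begin{proof}
Place the origin at the center of $F(\G)$, so that $c(0)=0$. Let $v,a,b$ be the
partial derivatives of $c$ at $\lam=0$ with respect to $\lam_0,\lam_1,\lam_2$.
Differentiating the condition $c(\lam)\in P_\lam$ shows that $v$ has
$z$-component $1$, while $a,b\in P$. We claim that
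\begin{equation}\label{eqn:key}
   a+xv\in T_m\quad\text{and}\quad b+yv\in T_m
   \qquad\text{if $m\in\G$ and $F(m)=(x,y,0)$.}
\end{equation}

By continuity, we may assume that $m$ is the only point of $\G$, and hence of
$U$, that maps to $p:=(x,y,0)$. Since $U$ is compact, $F(U)$ is then an
embedded surface near $p$, with tangent plane $T_m$.

The opposite point $-p$ lies in $F(\G)$. It also lies in $P_\lam$ when
$\lam=(tx,t,0)$, so for small $t$ it lies in $F(\G_\lam)$. Reflecting it
through the center of that cut gives
\[
   p+2c(tx,t,0)\in F(U).
\]
This curve passes through $p$ at $t=0$ with velocity $2(xv+a)$, so
$a+xv\in T_m$. Taking $\lam=(ty,0,t)$ instead gives $b+yv\in T_m$, and
(\ref{eqn:key}) is proved.

\textit{Case 1: $a$ and $b$ are independent.} The loop avoids the origin, for
there (\ref{eqn:key}) would give $T_m=P$. The linear vector field
\[
   xb-ya=x(b+yv)-y(a+xv)
\]
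on $P$ is therefore non-zero along the loop, and by (\ref{eqn:key}) it is
tangent to the loop. So $F(\G)$ is a non-constant periodic orbit of a linear
system in the plane, and every such orbit is an ellipse.

\textit{Case 2: $a$ and $b$ are dependent.} Rotating the $x$- and $y$-axes
through an angle $\alpha$ replaces $a$ by $a\cos\alpha+b\sin\alpha$, so we may
assume $a=0$. Wherever $x\ne0$, relation (\ref{eqn:key}) gives $v\in T_m$, and
then $b\in T_m$.

Suppose $b\ne0$. Then $b$ spans the tangent line of the loop wherever $x\ne0$.
An immersed loop cannot lie in a line, so $|x|$ has a positive maximum on $\G$,
and at a maximum point we see that $b$ is parallel to the $y$-axis. Thus $x$ is
locally constant wherever it is non-zero. The set where $|x|$ is maximal is
then open and closed in $\G$, which puts the loop in a line, a contradiction.

So $a=b=0$. Now (\ref{eqn:key}) gives $v\in T_m$ except at the finitely many
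points of $\G$ that map to the origin. By continuity, $v$ is an axis.
\end{proof}

\section{Main Result}\label{sec:MR}

The immersion $F$ is \textit{complete} if the metric it induces on $M$ is
complete. By a \textit{central cylinder} we mean a set $\gamma+\R v$, where
$\gamma$ is a central plane loop and $v$ is transverse to its plane. Such a set
is invariant under translation along $v$ and under reflection through the
center of $\gamma$.

\begin{thm}[Solomon \cite{fig8}]\label{thm:main}
Let $F\colon M\to\R^3$ be a complete $C^2$ immersion of a connected surface.
If $F$ has \cx, and one of its clean cross-cuts is a figure-8, then $F(M)$ is a
central cylinder.
\end{thm}

Proposition \ref{prop:alt} supplies an axis for each cut near the figure-8.
We must check that these axes agree, and the reason is that one plane can be
passed through any three points.

\begin{lem}\label{lem:local}
Suppose $F$ has \cx, and $\G$ is a figure-8 cut, clean or not, by a plane $P$.
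Then $\G$ has an axis $v$, unique up to scale and transverse to $P$. Moreover,
$v\in T_m$ for all $m$ in a neighborhood of $\G$ in $M$.
\end{lem}

\begin{proof}
For small $\lam$, the cut $\G_\lam$ is a figure-8. Its image is not an ellipse,
since an immersed loop tracing an ellipse has non-zero rotation index. By
Proposition \ref{prop:alt}, it has a unit axis whenever $P_\lam$ is generic.
Taking limits of unit vectors and using Observation \ref{obs:dense}, we see
that $\G_\lam$ has an axis for \textit{every} small $\lam$. Let $v$ be one for
$\G$.

Fix $m_0\in\G$. Choose $m_1\in\G$ with $F(m_1)$ as far as possible from
$F(m_0)$, and let $L$ be the line through these two points. Then choose
$m_2\in\G$ with $F(m_2)$ as far as possible from $L$; this distance is
positive. The loop is perpendicular to $L$ at $m_1$ and parallel to $L$ at
$m_2$. So $T_{m_1}\cap T_{m_2}$ contains no direction parallel to $P$, and
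must be a line:
\begin{equation}\label{eqn:line}
   T_{m_1}\cap T_{m_2}=\R v.
\end{equation}
This shows that $v$ is unique up to scale and transverse to $P$.

The points $F(m_0),F(m_1),F(m_2)$ are not collinear. So for $m\in U$ close to
$m_0$, the plane through $F(m),F(m_1),F(m_2)$ is $P_\lam$ for some small
$\lam$, and $\G_\lam$ contains $m$, $m_1$ and $m_2$. By (\ref{eqn:line}), its
axis is a multiple of $v$. Hence $v\in T_m$. As $m_0\in\G$ was arbitrary, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\G$ be the given figure-8, $P$ its plane, and $v$ its axis. Let $W$ be the
interior of $\{m\in M: v\in T_m\}$. By Lemma \ref{lem:local}, $\G\subset W$.

Define a vector field $X$ on $M$ by letting $dF(X_m)$ be the orthogonal
projection of $v$ to $T_m$. It is $C^1$ and bounded, so by completeness its
flow $\phi_t$ exists for all time. On $W$ we have $dF(X)=v$.

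The set of times $t$ with $\phi_t(\G)\subset W$ is open. Let $I$ be its
component containing $0$. Then
\begin{equation}\label{eqn:flow}
   F(\phi_t(m))=F(m)+tv\qquad\text{for all $m\in\G$ and $t\in I$.}
\end{equation}
Suppose $I$ has a finite endpoint $\tau$. By continuity, (\ref{eqn:flow}) holds
at $t=\tau$, and $v\in T_m$ for all $m\in\phi_\tau(\G)$. So $F$ maps the
embedded circle $\phi_\tau(\G)$ into the plane $P+\tau v$, and is transverse to
that plane along it. The circle is therefore a cut, and by (\ref{eqn:flow}) it
is a figure-8. Since $v$ is its axis, Lemma \ref{lem:local} gives
$\phi_\tau(\G)\subset W$, contradicting the choice of $\tau$. Hence $I=\R$.

Finally, consider the map $\Phi\colon\G\times\R\to M$ given by
$\Phi(m,t)=\phi_t(m)$. By (\ref{eqn:flow}), $F\circ\Phi$ is a proper immersion,
so $\Phi$ is a proper local diffeomorphism. Its image is open and closed, and
thus equals $M$. We conclude that $F(M)=F(\G)+\R v$, and $F(\G)$ is central
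by \cx.
\end{proof}

Solomon conjectured that in every dimension, central cylinders and quadrics are
the only complete hypersurfaces with \cx\ \cite[\S3]{fig8}. For surfaces, the
argument above reduces this to the Main Theorem of \cite{cpo}, which we now
state. An \textit{oval} is an embedded plane loop with nowhere vanishing
curvature. \textit{If a complete connected $C^2$-immersed surface in $\R^3$
meets some plane transversally along an oval, and every oval arising in this
way is central, then the surface is a quadric or a cylinder over a central
oval.}

\begin{cor}\label{cor:conj}
If $F\colon M\to\R^3$ is a complete $C^2$ immersion of a connected surface, and
$F$ has \cx, then $F(M)$ is a central cylinder or a quadric.
\end{cor}

\begin{proof}
Suppose first that no clean cross-cut has an ellipse as its image. The proof of
Lemma \ref{lem:local} used the figure-8 hypothesis only to exclude such
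ellipses, so the lemma now holds for every cut. The proof of Theorem
\ref{thm:main} then applies to any clean cross-cut, and $F(M)$ is a central
cylinder.

Otherwise some clean cross-cut traces an ellipse. It does so only once, since
$F$ is injective on it off a finite set, and so it is an oval. Every cut has
central image by Lemma \ref{lem:center}, and the theorem just quoted applies.
\end{proof}

\begin{thebibliography}{IMN2}

\bibitem[B]{wb}
W.~Blaschke, \textit{\"Uber affine Geometrie XXII: Bestimmung der Fl\"achen mit
zentrischen ebenen Schnitten}, Leipziger Berichte \textbf{70} (1918).

\bibitem[G]{gur}
M.~A.~Gur, \textit{Hypersurfaces with central convex cross-sections},
arXiv:1605.02862.

\bibitem[IMN1]{imn1}
S.~Ivanov, D.~Mamaev and A.~Nordskova, \textit{Banach's isometric subspace
problem in dimension four}, arXiv:2204.00936.

\bibitem[IMN2]{imn2}
S.~Ivanov, D.~Mamaev and A.~Nordskova, \textit{Local Blaschke--Kakutani
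ellipsoid characterization and Banach's isometric subspaces problem},
arXiv:2311.12231.

\bibitem[O]{olov}
S.~P.~Olovjanischnikoff, \textit{\"Uber eine kennzeichnende Eigenschaft des
Ellipsoides}, Leningrad State Univ. Annals \textbf{83} (1941).

\bibitem[S1]{sor}
B.~Solomon, \textit{Central cross-sections make surfaces of revolution
quadric}, arXiv:0712.2796.

\bibitem[S2]{cpo}
B.~Solomon, \textit{Surfaces with central convex cross-sections},
Comment. Math. Helv. \textbf{87} (2012), 243--270.

\bibitem[S3]{fig8}
B.~Solomon, \textit{Central figure-8 cross-cuts make surfaces cylindrical},
Adv. Geom. \textbf{17} (2017), no.~4; arXiv:1509.04967.

\end{thebibliography}

\end{document}
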